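\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\PP}{\mathbf P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\be}{\mathbf e}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
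\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf A Short Proof of Leray-Hopf Non-uniqueness for Forced Stochastic Fractional Navier-Stokes Equations up to the Lions Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: A theorem of Chen, Dong and Zheng states that, below the Lions index, a single deterministic force causes non-uniqueness for the fractional Navier-Stokes equations with linear multiplicative noise, for a whole subcritical class of data and every noise intensity. We give a short, self-contained proof. It uses no unstable solution of the Euler equations and is the same in dimensions two and three. The force drives finitely many travelling waves, which act on a slowly varying velocity as a prescribed linear stress. We choose a growing mode first and obtain the stress from it by division. The trace of the stress then separates the energies of two solutions at every small time.

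\medskip
\noindent\textbf{Keywords}: stochastic fractional Navier-Stokes equations, non-uniqueness, Leray-Hopf solutions, anisotropic kinetic alpha effect.

\tableofcontents

\section{Introduction and Main Results}

This paper concerns the following system on $\R^d$, $d=2,3$:
\begin{equation}\label{SNS}
\left\{
\begin{aligned}
&{\rm d}u=\big(-u\cdot\nabla u-Du-\nabla\pi+f\big)\dd t+\gamma u\dd{\rm B}_t,\\
&\dv u=0,\\
&u|_{t=0}=u_0 .
\end{aligned}
\right.
\end{equation}
Here $D=(-\Delta)^{\alpha/2}$, $\gamma\in\R$, and ${\rm B}$ is a real Brownian motion on a stochastic basis $(\Omega,\mathscr F,(\mathscr F_t),\mathbb P)$ satisfying the usual conditions. The force $f\in L^1_tL^2_x$ and the divergence-free datum $u_0\in L^2_{\rm div}$ are deterministic.

\medskip
\noindent$\bullet$ {\bf 3-D Navier-Stokes equations}

Jia and \v Sver\'ak \cite{JS} proposed to deduce non-uniqueness of Leray-Hopf solutions from an instability in similarity variables. Albritton, Bru\'e and Colombo \cite{ABC} achieved this with a force. They start from Vishik's unstable planar Euler vortex \cite{Vis}, lift it to a vortex ring, and show that the unstable eigenvalue survives the addition of viscosity. Castro, Faraco, Mengual and Solera \cite{CFMS} later simplified the construction of the vortex. For the much harder unforced problem there are now a computer-assisted proof \cite{HWY} and two further constructions \cite{HQSZ,BCL}. These concern $d=3$, $\alpha=2$ and specially chosen singular data.

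\medskip
\noindent$\bullet$ {\bf Fractional Navier-Stokes equations}

Forced non-uniqueness holds up to the Lions index $\alpha=1+\frac d2$, by Albritton and Colombo \cite{AC} for $d=2$ and by Khor, Miao and Su \cite{KMS} for $d=3$. The shortest earlier route known to us, taken in the plane by Mengual and Solera \cite{MS}, combines a simplified vortex with Golovkin's trick (see \cite{DM}), which absorbs the quadratic term into the force. It still needs the Euler instability and the passage to the viscous operator. Applied to \eqref{SNS}, the trick produces a random force.

\medskip
\noindent$\bullet$ {\bf Stochastic Navier-Stokes equations}

The construction of \cite{ABC} was adapted to stochastic equations in \cite{HZZ,BJLZ}. Chen, Dong and Zheng \cite{CDZ} obtained one deterministic force that serves for all $\gamma$ and all data in a subcritical class. Their key observation is that the growth rate of the instability can be lowered, by continuity, until the noise and the datum become higher-order perturbations. The instability itself is imported from Vishik's vortex when $d=2$ and from the vortex ring when $d=3$.

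\medskip
We prove their theorem without the vortex, the ring, or the passage from the inviscid to the viscous operator. Linearizing around a flow $\bar u$ gives the stress $\bar u\otimes y+y\otimes\bar u$, and it is hard to make a stress of this special form unstable. For a general linear stress $\sA y$ it is easy: one picks the growing solution $y$, computes the stress it requires, and divides by $y$. We then show that a finite sum of fast travelling waves imitates any $\sA$, up to a pressure. Apart from standard calculus and linear parabolic theory, we use only the textbook spectral facts listed in Subsection \ref{ss-semigroup} and a Sobolev product estimate.

Several of the ideas are borrowed. The linear response of the Reynolds stress of forced travelling waves to a slow flow is the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS}; see \cite{CSV} for rigorous work on its magnetic counterpart. Decomposing a prescribed tensor into contributions of plane waves comes from convex integration \cite{DS}, although we need no iteration. Transfer from high to low frequencies also drives \cite{BP,CP}, and our corrector resembles the paracontrolled ansatz of \cite{GIP}. From \cite{CDZ} we keep the reduction to a random equation, the splitting off of the datum, and the tuning of the growth rate.

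\subsection{Main results}

We use the notion of solution of \cite{CDZ}.

\begin{definition}\label{def}
A local solution of \eqref{SNS} consists of a stopping time $\rho>0$ and an adapted divergence-free process $u$ such that, almost surely:

\noindent(1) $u\in C([0,\rho);L^2)\cap L^2(0,\rho;H^{\alpha/2})$.

\noindent(2) For $t\le\rho$ and divergence-free $\psi\in C_c^\infty$,
\[
\langle u(t)-u_0,\psi\rangle=\int_0^t\big(\langle u\otimes u,\nabla\psi\rangle-\langle u,D\psi\rangle+\langle f,\psi\rangle\big)\dd s+\gamma\int_0^t\langle u,\psi\rangle\dd{\rm B}_s .
\]
(3) For $t\le\rho$,
\[
\|u(t)\|_2^2+2\int_0^t\|u\|_{\dot H^{\alpha/2}}^2\dd s\le\|u_0\|_2^2+\int_0^t\big(2\langle f,u\rangle+\gamma^2\|u\|_2^2\big)\dd s+2\gamma\int_0^t\|u\|_2^2\dd{\rm B}_s .
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{CDZ}}]\label{thm1}
Let $d\in\{2,3\}$, $1+\frac d4<\alpha<1+\frac d2$ and $p_0>\frac d{\alpha-1}$. There is a deterministic $f_0\in L^1(\R^+;L^2)$ with the following property. For every $u_0\in L^2_{\rm div}\cap L^{p_0}$ and $\gamma\in\R$, system \eqref{SNS} with $f=f_0$ has two local solutions $u_1,u_2$, with a common stopping time $\rho>0$, such that
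\[
\mathbb P\big(\|u_1(t)\|_2\ne\|u_2(t)\|_2\ \text{for all }t\in(0,\rho)\big)=1 .
\]
\end{theorem}

We prove a more precise statement, which allows a wider range of $\alpha$ and a perturbation of the force. Set
\[
\nu:=1-\frac1\alpha,\qquad \kappa:=\frac d{2\alpha}-\nu=\frac{2+d-2\alpha}{2\alpha}.
\]

\begin{theorem}\label{thm2}
Let $d\in\{2,3\}$, $\frac d2<\alpha<1+\frac d2$ and $0<\delta<\min\{\frac16,\nu,\kappa\}$, and define $p$ by $\frac d{\alpha p}=\nu-\delta$. There is a deterministic $f_0$, vanishing for $t>1$ and satisfying $\|f_0(t)\|_2\le Ct^{\kappa-1-\delta}$, with the following property. Let $\gamma\in\R$ and $u_0\in L^2_{\rm div}\cap L^p$, and let $f_1\in L^1_tL^2_x$ satisfy $\|f_1(t)\|_2=O(t^{\kappa-1+\delta})$ as $t\to0$. Then \eqref{SNS} with $f=f_0+f_1$ has two local solutions, with a common stopping time $\rho>0$ and with equality in Definition \ref{def}(3), such that almost surely
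\[
\|u_1(t)\|_2<\|u_2(t)\|_2\qquad\text{for all }t\in(0,\rho].
\]
\end{theorem}

\begin{remark}
Since $\kappa-1=\frac{2+d-4\alpha}{2\alpha}$ and $\delta$ is arbitrarily small, this also gives the stability result \cite[Theorem 1.2]{CDZ}, with $\varepsilon_0=\delta$. The force built in \cite{CDZ} is self-similar, so it satisfies the bound on $f_0$ with $\delta=0$. That property is not part of either theorem. We recover it only up to the arbitrarily small loss $\delta$.
\end{remark}

\subsection{Notations}

From now on $d,\alpha,\delta$ are as in Theorem \ref{thm2}; in particular $1<\alpha<d$. We fix
\[
\sigma:=\tfrac23(\alpha-1)<1,\qquad \ep:=\tfrac1{24}(\alpha-1)\delta<\tfrac\delta{16}.
\]
We write $\|\cdot\|_r$ for the $L^r(\R^d)$ norm, $\PP$ for the Leray projector, $\be_i$ for the standard basis, and $a\odot b:=a\otimes b+b\otimes a$. Let $\cT$ be the space of linear maps from $\R^d$ to the symmetric $d\times d$ matrices. The contraction of $\sA\in\cT$ is the vector $\ctr\sA:=\sum_i(\sA\be_i)\be_i$. For a matrix field $R$ put
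\[
\cG R(t):=-\int_0^te^{-(t-s)D}\PP\dv R(s)\dd s=\int_0^tK_{t-s}*R(s)\dd s .
\]
Note that $\cG(\phi I)=0$ for scalar $\phi$.

Functions of time are defined on $(0,T]$, where $T\le1$. Implicit constants never depend on $t$, $T$ or the sample path. Let
\[
|\phi|_t:=\|\phi\|_\infty+t^{-d/\alpha}\|\phi\|_1 ,
\]
and define Banach spaces $X^m$, $Y^m$ of measurable functions by the norms
\[
\|\phi\|_{X^m}:=\sup_{t\le T}t^{-m}|\phi(t)|_t,\qquad
\|\phi\|_{Y^m}:=\|\phi\|_{X^m}+\sup_{\substack{t/2\le s\le t\le T\\ h\in\R^d}}\frac{|\phi(t)-\phi(s,\cdot-h)|_t}{t^{m-\sigma/\alpha}\,(|h|+(t-s)^{1/\alpha})^\sigma}.
\]
Then $X^m\cdot X^l\subset X^{m+l}$, and $\|\phi\|_{X^m}\le T^{l}\|\phi\|_{X^{m+l}}$ for $l\ge0$. An element of $X^m$ is $O(t^{m+d/\alpha})$ in $L^1$ and $O(t^{m+d/(2\alpha)})$ in $L^2$. An operator is \emph{causal} if its value at time $t$ depends only on its argument on $(0,t]$.

For a function $a$ of the similarity variables $(\tau,\xi)=(\log t,x/t^{1/\alpha})$ we write
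\[
a^\flat(t,x):=t^{-\nu}a(\tau,\xi).
\]
This is the natural scaling of a velocity. We call $a$ an \emph{envelope} if it is smooth, bounded with all its derivatives, and vanishes for $\xi$ outside a fixed ball. In that case $a^\flat\in X^{-\nu}$, and by the mean value theorem multiplication by $t^la^\flat$ maps $Y^m$ boundedly into $Y^{m+l-\nu}$.

\subsection{Main steps and propositions}

The substitution $u=gv$ with $g(t)=e^{\gamma{\rm B}_t-\gamma^2t/2}$ turns \eqref{SNS} into
\begin{equation}\label{RNS}
\partial_tv+Dv+g\,\PP\dv(v\otimes v)=g^{-1}\PP f,\qquad v(0)=u_0 .
\end{equation}
We solve this equation path by path, using two deterministic linear propositions. The first provides a linear stress whose largest growth rate is exactly $\ep$.

\begin{proposition}\label{propA}
There exist $\sA\in C_c^\infty(\R^d_\xi;\cT)$, $\beta\in\R$ and a complex divergence-free field $\eta\in L^1\cap L^\infty$ such that $W(\tau):=\re(e^{i\beta\tau}\eta)$ is nonzero for every $\tau$, and:

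\noindent{\bf(1)} $y_*:=t^\ep W^\flat$ belongs to $Y^{\ep-\nu}$ and satisfies $y_*=\cG(\sA^\flat y_*)$.

\noindent{\bf(2)} For each $\mu>\ep$ there is a causal linear operator $\cG_\sA:X^{\mu-2\nu}\to Y^{\mu-\nu}$, bounded uniformly in $T$, such that $y=\cG_\sA R$ solves $y=\cG(\sA^\flat y+R)$.
\end{proposition}

The second realizes any linear stress by an actual background flow.

\begin{proposition}\label{propB}
Let $\sA$ be a $\cT$-valued envelope, let $U$ be a divergence-free envelope, and put $q:=(d+1)U-\ctr\sA$. There exist a smooth divergence-free field $\bar u$ on $(0,1]\times\R^d$, supported in $\{|x|\le Ct^{1/\alpha}\}$, and causal linear operators $\cH,\cE$ such that:

\noindent{\bf(1)} $\bar u\in X^{-\nu-3\ep}$, and $f_0:=\partial_t\bar u+D\bar u+\PP\dv(\bar u\otimes\bar u)$ satisfies $\|f_0(t)\|_2\lesssim t^{\kappa-1-\delta}$.

\noindent{\bf(2)} If $y\in Y^m$ with $m\ge-\nu$, and $w:=y+\cG\cH y$, then
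\begin{equation}\label{key}
\bar u\odot w=\sA^\flat y+(q^\flat\cdot y)I+\cH y+\cE y,\qquad \int_{\R^d}\cH y\dd x=0,
\end{equation}
and $\|w\|_{X^m}+\|\cH y\|_{X^{m-\nu-3\ep}}+\|\cE y\|_{X^{m-\nu+\ep}}\lesssim\|y\|_{Y^m}$.
\end{proposition}

Identity \eqref{key} is used twice. Applying $\cG$ to it reduces the linearized equation $w=\cG(\bar u\odot w)$ to $y=\cG(\sA^\flat y+\cE y)$, in which $\cE$ is smaller than $\sA^\flat$ by a factor $t^\ep$. One contraction argument then gives two solutions of \eqref{RNS}, with $y\approx0$ and $y\approx y_*$. Integrating the trace of \eqref{key} gives the difference of their energies. The term $(q^\flat\cdot y)I$ disappears in the first use but not in the second, so the free field $U$ can be chosen to make this difference positive.

\section{Proof of Proposition \ref{propA}}

\subsection{Properties of $\cG$}

Let $E:=L^1\cap C_0$, with the norm $|\cdot|_1$. By scaling, $K_t(x)=t^{\nu-1-d/\alpha}K_1(x/t^{1/\alpha})$. The functions $K_1$, $\nabla K_1$, $DK_1$ and the kernel of $e^{-D}$ all belong to $E$. Indeed, split their symbols dyadically, after subtracting a Gaussian in the last case. The piece at frequency $2^j$ has $E$-norm $O(2^j)$ for $j\le0$, and rapidly decreasing norm for $j>0$.

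For any kernel $k$ and $0<s<t$,
\begin{equation}\label{young}
|k*\phi|_t\lesssim\big(\|k\|_1+(t-s)^{d/\alpha}\|k\|_\infty\big)\,(s/t)^{d/\alpha}\,|\phi|_s .
\end{equation}
This is Young's inequality: bound $\|k*\phi\|_\infty$ by $\|k\|_1\|\phi\|_\infty$ if $s\ge t/2$, and by $\|k\|_\infty\|\phi\|_1$ otherwise.

\begin{lemma}\label{schauder}
For $m\ge-2$, the operator $\cG:X^m\to Y^{m+\nu}$ is bounded.
\end{lemma}

\begin{proof}
Let $\|R\|_{X^m}\le1$. Since $m+d/\alpha>-1$, \eqref{young} gives
\[
|\cG R(t)|_t\lesssim\int_0^t(t-s)^{\nu-1}(s/t)^{d/\alpha}s^m\dd s\lesssim t^{m+\nu}.
\]
Let $t/2\le t'\le t$ and $\varrho:=|h|+(t-t')^{1/\alpha}$. For $s<t'$, the bounds on $\nabla K_1$ and $DK_1$ show that $k=K_{t-s}-K_{t'-s}(\cdot-h)$ satisfies
\[
\|k\|_1+(t'-s)^{d/\alpha}\|k\|_\infty\lesssim(t'-s)^{\nu-1}\min\{1,\varrho(t'-s)^{-1/\alpha}\}\le\varrho^\sigma(t'-s)^{\nu-1-\sigma/\alpha}.
\]
As $\sigma/\alpha<\nu$, these times contribute $O(\varrho^\sigma t^{m+\nu-\sigma/\alpha})$ to $|\cG R(t)-\cG R(t',\cdot-h)|_t$. The times $s\in(t',t)$ contribute $O((t-t')^\nu t^m)$, which obeys the same bound.
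\end{proof}

\subsection{Properties of the semigroup $S_\sA$}\label{ss-semigroup}

Let $\sA\in C_0(\R^d;\cT)$ and $\phi\in E$, and let $R$ be bounded in $L^1\cap L^\infty$. On any interval $[1,t_1]$ the Volterra equation
\begin{equation}\label{volterra}
y(t)=e^{-(t-1)D}\phi+\int_1^tK_{t-s}*(\sA^\flat y+R)(s)\dd s
\end{equation}
has a unique solution $y\in C([1,t_1];E)$, because the $j$-th power of its integral operator has norm at most $(Ct_1^\nu\|\sA\|_\infty)^j/\Gamma(j\nu+1)$. The same bound shows that the solution operator is norm continuous in $\sA$. For $R=0$ put
\[
S_\sA(\tau)\phi:=t^\nu y(t,t^{1/\alpha}\,\cdot\,),\qquad t=e^\tau .
\]
The $E$-norm of this function is $t^\nu|y(t)|_t$. Since $\sA^\flat$ is scale invariant, $S_\sA$ is a strongly continuous semigroup on the complex divergence-free fields in $E$, and it preserves real fields. Let $r(\sA)$ be the spectral radius of $S_\sA(1)$. By \eqref{young}, $r(0)\le e^{\nu-d/\alpha}<1$.

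We use three textbook facts about operators on a Banach space; see \cite[Chapter IV]{Kato} and \cite[Chapter IV]{EN}.
\begin{itemize}
\item[(F1)] If $M-M_0$ is compact, every spectral point of $M$ whose modulus exceeds the spectral radius of $M_0$ is an isolated eigenvalue.
\item[(F2)] The spectral radius is upper semicontinuous in the operator norm. Any neighbourhood of an isolated spectral point of $M$ meets the spectrum of every operator close enough to $M$.
\item[(F3)] A strongly continuous semigroup satisfies $\|S(\tau)\|\lesssim e^{\mu\tau}$ whenever $e^\mu$ exceeds the spectral radius of $S(1)$. Every nonzero eigenvalue of $S(1)$ equals $e^z$ for some eigenvalue $z$ of the generator.
\end{itemize}

\begin{lemma}\label{cont}
If $r(\sA)>1$, then $S_\sA(1)$ has an eigenvalue of modulus $r(\sA)$. The function $\sA\mapsto\max\{1,r(\sA)\}$ is continuous on $C_0(\R^d;\cT)$.
\end{lemma}

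\begin{proof}
By (F1) and (F2) it suffices to show that $S_\sA(1)-S_0(1)$ is compact. By norm continuity we may assume that $\sA$ has compact support. Up to a dilation, the operator is $\phi\mapsto\int_1^eK_{e-s}*(\sA^\flat y)\dd s$. Discarding the times $s>e-\ell$ changes it by $O(\ell^\nu)$ in norm. What remains maps the unit ball into a multiple of the closed convex hull of
\[
\{K_{e-s}(\cdot-x)M:\ 1\le s\le e-\ell,\ |x|\le C,\ M\in\mathbb C^{d\times d},\ |M|\le1\}.
\]
This set is compact in $E$, hence so is its closed convex hull.
\end{proof}

\subsection{The existence of a growing mode}

\begin{lemma}\label{mode}
There is $\sA_*\in C_0(\R^d;\cT)$ with $r(\sA_*)\ge e$.
\end{lemma}

\begin{proof}
For a symmetric matrix field $Z\in C_c^\infty$ let
\[
W_0:=\PP\dv Z,\qquad R:=\tfrac2\alpha Z-\tfrac1\alpha\,\xi\cdot\nabla Z+DZ .
\]
Both are smooth, with $W_0=O(|\xi|^{-d-1})$ and $R=O(|\xi|^{-d-\alpha})$ at infinity. The field $y=tW_0^\flat=\PP\dv_x(t^{2/\alpha}Z(\xi))$ satisfies
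\[
(\partial_t+D)y=\PP\dv_x\big(t^{1-2\nu}R(\xi)\big).
\]
So if $\sA_*W_0+R$ is divergence-free, then $S_{\sA_*}(1)W_0=eW_0$. It remains to arrange that $R$ can be divided by $W_0$.

\smallskip
\noindent{\bf Step 1: a lower bound at infinity.} Take $Z=\zeta M$, where $\zeta\in C_c^\infty(B_1)$ is radial with integral $1$, and $M$ is symmetric, traceless and invertible. By Newton's theorem, for $|\xi|\ge1$,
\[
W_0=-\nabla(M:\nabla^2\Delta^{-1}\zeta)=c_d\nabla\big(|\xi|^{-d-2}M\xi\cdot\xi\big),\qquad c_d\ne0 .
\]
At a zero of this gradient, Euler's identity for homogeneous functions would give $M\xi\cdot\xi=0$, and then $M\xi=0$. So there is no zero, and by homogeneity
\begin{equation}\label{lower}
|W_0(\xi)|\gtrsim|\xi|^{-d-1}\qquad\text{for }|\xi|\ge1 .
\end{equation}

\noindent{\bf Step 2: nondegenerate zeros.} Let $\psi\in C_c^\infty$ equal $1$ on $B_2$. For each $i$ pick $j\ne i$ and set $\phi_i:=(\be_i\partial_j-\be_j\partial_i)(\psi\,\xi_j^3/6)$. Then $\dv\phi_i=0$, and $\Delta\phi_i=\be_i$ on $B_2$. For $c\in\R^d$, adding $\sum_ic_i(\nabla\phi_i+\nabla\phi_i^{\sf T})$ to $Z$ adds $\sum_ic_i\Delta\phi_i$ to $W_0$. The latter field is compactly supported and equals $c$ on $B_2$. By Sard's theorem we can take $-c$ to be a regular value of the old $W_0$, so small that \eqref{lower} persists. The new $W_0$ has finitely many zeros, and $\nabla W_0$ is invertible at each of them.

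\smallskip
\noindent{\bf Step 3: division.} For $i\ne j$ and any $\psi\in C_c^\infty$, the Airy stress
\[
\partial_j^2\psi\,\be_i\otimes\be_i+\partial_i^2\psi\,\be_j\otimes\be_j-\partial_i\partial_j\psi\,\be_i\odot\be_j
\]
is symmetric and divergence-free. Sums of such fields take arbitrary symmetric values at finitely many given points. Adding one such sum to $R$, we may assume that $R$ vanishes at every zero of $W_0$.

Near a zero, $W_0$ is a local diffeomorphism. Thus $R=\tilde R\circ W_0$ with $\tilde R(0)=0$, and $\sA_*:=-\int_0^1\tilde R'(sW_0)\dd s$ solves $\sA_*W_0=-R$ there. Away from the zeros, $\sA_*y:=-|W_0|^{-2}(W_0\cdot y)R$ solves the same equation. Glue these solutions by a partition of unity. By \eqref{lower}, $\sA_*=O(|\xi|^{1-\alpha})$ at infinity, so $\sA_*\in C_0$.
\end{proof}

\subsection{Conclusion of the proof}

By Lemmas \ref{cont} and \ref{mode}, some $\sA_1\in C_c^\infty$ close to $\sA_*$ has $r(\sA_1)>e^\ep$. Since $r(0)<1$, the intermediate value theorem gives a multiple $\sA$ of $\sA_1$ with $r(\sA)=e^\ep$. By Lemma \ref{cont} and (F3), there are $\beta\in\R$ and $\eta\ne0$ with $S_\sA(\tau)\eta=e^{(\ep+i\beta)\tau}\eta$. We may assume $\re\eta\ne0$. Now $e^{\ep\tau}W(\tau)$ is an orbit of $S_\sA$, so if it vanished once it would vanish at all later times. This is impossible, because $W$ is periodic and $W(0)\ne0$.

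\smallskip
\noindent{\bf(1)} Clearly $y_*\in X^{\ep-\nu}$. By scaling, for $0<s<t$,
\[
y_*(t)=e^{-(t-s)D}y_*(s)+\int_s^tK_{t-s'}*(\sA^\flat y_*)(s')\dd s' .
\]
For fixed $t$ the first term is $O(s^{d/\alpha+\ep-\nu})$ by \eqref{young}, so it tends to $0$ with $s$. Hence $y_*=\cG(\sA^\flat y_*)$, and $y_*\in Y^{\ep-\nu}$ by Lemma \ref{schauder}.

\smallskip
\noindent{\bf(2)} Let $\|R\|_{X^{\mu-2\nu}}\le1$, fix $\mu'\in(\ep,\mu)$, and put $t_j=2^{-j}T$. Let $y_j$ vanish for $t\le t_{j+1}$ and solve $y_j=\cG(\sA^\flat y_j+1_{(t_{j+1},t_j]}R)$. Use the rescaled equation \eqref{volterra} on $[t_{j+1},t_j]$, and (F3) after time $t_j$. This gives
\[
t^\nu|y_j(t)|_t\lesssim t_j^\mu\,(t/t_j)^{\mu'}\qquad\text{for }t>t_{j+1}.
\]
The sum of these bounds over all $j$ with $t_{j+1}<t$ is $O(t^\mu)$. So $\cG_\sA R:=\sum_jy_j$ is bounded in $X^{\mu-\nu}$, depends linearly and causally on $R$, and solves the required equation. Lemma \ref{schauder} then bounds it in $Y^{\mu-\nu}$. \qed

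\section{Proof of Proposition \ref{propB}}

In similarity units, a slow flow $y$ changes a forced wave of amplitude $a$ and frequency $N$ by about $aN^{1-\alpha}y$, and changes its stress by about $a^2N^{1-\alpha}y$. This suggests taking $a^2=N^{\alpha-1}$. We let $N$ grow slowly as $t\to0$, so that every error gains a power of $t$. Define
\[
N(t):=t^{-\delta/4},\qquad\lambda(t):=t^{-1/\alpha}N(t),\qquad\varphi(t):=\int_1^t\lambda(s)^\alpha\dd s .
\]
By the choice of $\sigma$ and $\ep$,
\begin{equation}\label{exponents}
N^{1-\alpha}=t^{6\ep},\qquad\lambda^{1-\alpha}=t^{\nu+6\ep},\qquad N^{-1}\le N^{-\sigma}=t^{4\ep}.
\end{equation}

\subsection{The response to one wave}

Fix a real Schwartz function $\chi$ with integral $1$ and with $\hat\chi$ supported in $B_{1/2}$. Set
\[
Qb(t,x):=\int\chi(h)\,b(t,x-h/\lambda(t))\dd h .
\]
Let $\Pi_k$ be the orthogonal projection onto $k^\perp$.

\begin{lemma}\label{wave}
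Let $|k|\ge1$, $\omega\in\R$ and $\Phi(t,x):=\lambda(t)k\cdot x+\omega\varphi(t)$. Let $b\in Y^m$, $m\ge-2$, be a complex matrix field supported in $\{|x|\le Ct^{1/\alpha}\}$. Then $\int e^{i\Phi}Qb\dd x=0$, and
\[
\|b-Qb\|_{X^{m+4\ep}}+\Big\|\cG(e^{i\Phi}Qb)+\frac{i\,t^{\nu+6\ep}}{|k|^\alpha+i\omega}\,e^{i\Phi}\,\Pi_kbk\Big\|_{X^{m+\nu+10\ep}}\lesssim\|b\|_{Y^m}.
\]
\end{lemma}

\begin{proof}
Let $\|b\|_{Y^m}\le1$. The Fourier transform of $e^{i\Phi}Qb$ vanishes near the origin, so its integral is zero. The definition of $Y^m$ gives $|b-Qb|_t\lesssim t^mN^{-\sigma}=t^{m+4\ep}$.

For $\ell\ge0$ define a kernel $L_\ell$, acting on matrices $M$, by
\[
\hat L_\ell(z)M:=-i\,\hat\chi(z)\,e^{-\ell|k+z|^\alpha}\,\Pi_{k+z}M(k+z).
\]
This symbol is smooth and compactly supported, and $|k+z|\ge\frac12$ on its support. Hence $\int(1+|h|)|L_\ell(h)|\dd h\lesssim e^{-c\ell}$ for some $c>0$. By construction,
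\begin{equation}\label{duh}
\cG(e^{i\Phi}Qb)(t,x)=\int_0^t\lambda(s)e^{i\Phi(s,x)}\int L_{\lambda(s)^\alpha(t-s)}(h)\,b\big(s,x-h/\lambda(s)\big)\dd h\dd s .
\end{equation}
For $s<t/2$ we have $\lambda(s)^\alpha(t-s)\ge N(s)^\alpha=s^{-\alpha\delta/4}$. So these times contribute less than any power of $t$ in the norm $|\cdot|_t$.

For $s\ge t/2$ write $\lambda=\lambda(t)$ and $N=N(t)$, and use the variable $\ell=\lambda^\alpha(t-s)\in[0,N^\alpha/2]$. Since $\lambda(s)\ge\lambda$,
\[
\big|b(s,\cdot-h/\lambda(s))-b(t)\big|_t\le t^mN^{-\sigma}(|h|+\ell^{1/\alpha})^\sigma .
\]
Replacing $b(s,x-h/\lambda(s))$ by $b(t,x)$ in \eqref{duh} therefore costs $O(t^m\lambda^{1-\alpha}N^{-\sigma})=O(t^{m+\nu+10\ep})$. What is left is
\[
-i\lambda^{1-\alpha}\,\Pi_kb(t,x)k\int_0^{N^\alpha/2}\frac{\lambda(s)}{\lambda}\,e^{i\Phi(s,x)-|k|^\alpha(\lambda(s)/\lambda)^\alpha\ell}\dd\ell .
\]
Here $(t-s)/t=\ell N^{-\alpha}$, and $\lambda|x|\lesssim N$ on the support of $b(t)$. Thus
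\[
1\le\lambda(s)/\lambda=1+O(\ell N^{-\alpha}),\qquad\Phi(s,x)=\Phi(t,x)-\omega\ell+O(\ell N^{1-\alpha}+\ell^2N^{-\alpha}).
\]
So the last integral equals $e^{i\Phi(t,x)}(|k|^\alpha+i\omega)^{-1}+O(N^{1-\alpha})$, and \eqref{exponents} finishes the proof.
\end{proof}

\subsection{The choice of waves}

For orthogonal vectors $k,n\in\R^d$ define $\sE(k,n)\in\cT$ by $\sE(k,n)y:=(k\cdot y)\,n\otimes n$.

\begin{lemma}\label{algebra}
Let $\sB$ be a $\cT$-valued envelope with $\ctr\sB=0$. There are finitely many real envelopes $a_j$ and vectors $k_j\perp n_j$, with $|k_j|=j$ for $j=1,2,\dots$, such that
\[
\sB=-\sum_j\frac{a_j^2}{1+|k_j|^{2\alpha}}\,\sE(k_j,n_j).
\]
\end{lemma}

\begin{proof}
We first show that the tensors $\sE(k,n)$ span $\ker\ctr$. They lie in this kernel because $\ctr\sE(k,n)=(k\cdot n)n$. The kernel has codimension $d$, since $y\mapsto(c\cdot y)I$ has contraction $c$. A linear functional on $\cT$ corresponds to a quadratic map $P:\R^d\to\R^d$, its value on $\sE(k,n)$ being $k\cdot P(n)$. If it kills every $\sE(k,n)$, then $P(n)$ is parallel to $n$. In components, $n^1P^i=n^iP^1$ for all $i$. So $n^1$ divides $P^1$, and $P(n)=(c\cdot n)n$ for some $c\in\R^d$. The span therefore has codimension $d$ as well.

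Choose a basis of $\ker\ctr$ consisting of such tensors, and write $\sB=\sum_lc_l\sE_l$ with scalar envelopes $c_l$. If $\psi\in C_c^\infty(\R^d_\xi)$ equals $1$ on their supports, then $c_l=(\psi+c_l/4)^2-(\psi-c_l/4)^2$. Finally, $\sE(sk,s'n)=s(s')^2\sE(k,n)$ for real $s,s'$. So each of $\pm\sE_l$ can be written as $-\sE(k,n)/(1+|k|^{2\alpha})$ with any prescribed length $|k|>0$.
\end{proof}

\subsection{Conclusion of the proof}\label{ss-waves}

The map $y\mapsto U\odot y$ has contraction $(d+1)U$. By the definition of $q$, the envelope
\begin{equation}\label{defB}
\sB y:=\sA y+(q\cdot y)I-U\odot y
\end{equation}
has contraction zero. Take $a_j,k_j,n_j$ from Lemma \ref{algebra}, put $\Phi_j:=\lambda k_j\cdot x+\varphi$, and define
\begin{align*}
V&:=t^{-3\ep}\sum_ja_j^\flat\,n_j\cos\Phi_j,\\
\bar u&:=U^\flat+t^{-3\ep}\sum_j\dv\Big(\frac{n_j\otimes k_j-k_j\otimes n_j}{\lambda|k_j|^2}\,a_j^\flat\sin\Phi_j\Big),
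\end{align*}
where $(\dv M)_i=\sum_l\partial_lM_{il}$. The matrices are antisymmetric, so $\dv\bar u=0$. The terms in which the derivative falls on $\sin\Phi_j$ add up to $V$, and the others are smaller by a factor $N^{-1}\le t^{4\ep}$. Hence
\begin{equation}\label{ubar}
V\in X^{-\nu-3\ep},\qquad\bar u-U^\flat-V\in X^{-\nu+\ep}.
\end{equation}

\noindent{\bf(1)} As a function of $(\tau,\xi)$, the field $t^\nu\bar u$ is supported in a fixed ball and has size $t^{-3\ep}\le N$. Each $\xi$-derivative costs a factor $N$, and a $\tau$-derivative costs $N^\alpha\le N^3$. Since $D$ maps $H^3$ to $L^2$, the $L^2_\xi$ norm of $t^{\nu+1}f_0$ is $O(N^4)=O(t^{-\delta})$. This is the claimed bound.

\smallskip
\noindent{\bf(2)} Write $O(X^l)$ for a term, linear and causal in $y$, whose $X^l$ norm is $\lesssim\|y\|_{Y^m}$. We have
\[
V\odot y=\re\sum_je^{i\Phi_j}b_j,\qquad b_j:=t^{-3\ep}a_j^\flat\,n_j\odot y\in Y^{m-\nu-3\ep}.
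\]
Let $\cH_1y:=\re\sum_je^{i\Phi_j}Qb_j$. Because $(n_j\odot y)k_j=(k_j\cdot y)n_j$, Lemma \ref{wave} gives
\begin{equation}\label{first}
V\odot y=\cH_1y+O(X^{m-\nu+\ep}),\qquad\cG\cH_1y=\cC y+O(X^{m+7\ep}),
\end{equation}
where
\[
\cC y:=t^{\nu+3\ep}\sum_ja_j^\flat\,(k_j\cdot y)\,n_j\,\frac{|k_j|^\alpha\sin\Phi_j-\cos\Phi_j}{1+|k_j|^{2\alpha}}=O(X^{m+3\ep}).
\]

Now expand $V\odot\cC y$. Its only non-oscillating terms come from $\cos^2\Phi_j=\frac12+\frac12\cos2\Phi_j$, and their sum is
\[
-\sum_j\frac{t^\nu(a_j^\flat)^2}{1+|k_j|^{2\alpha}}\,(k_j\cdot y)\,n_j\otimes n_j=\sB^\flat y .
\]
The rest is a finite sum of terms $\re(e^{i\Phi}b)$ with $b\in Y^{m-\nu}$, where $\Phi=\Phi_i+\Phi_j$, or $\Phi=\Phi_i-\Phi_j$ with $i\ne j$. All their wave vectors have length at least $1$. Let $\cH_2y$ be the same sum with $Qb$ in place of $b$. By Lemma \ref{wave} again,
\begin{equation}\label{second}
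V\odot\cC y=\sB^\flat y+\cH_2y+O(X^{m-\nu+4\ep}),\qquad\cG\cH_2y=O(X^{m+6\ep}).
\end{equation}

Set $\cH:=\cH_1+\cH_2$. Then $\cH y=O(X^{m-\nu-3\ep})$ has integral zero, and $w=y+\cC y+O(X^{m+6\ep})$. By \eqref{ubar}, \eqref{first} and \eqref{second},
\begin{align*}
\bar u\odot w&=U^\flat\odot y+V\odot y+V\odot\cC y+O(X^{m-\nu+\ep})\\
&=U^\flat\odot y+\sB^\flat y+\cH y+O(X^{m-\nu+\ep}).
\end{align*}
Call the last remainder $\cE y$. In view of \eqref{defB}, this is \eqref{key}. \qed

\section{Proof of the Main Theorems}

\subsection{The force}

Take $\sA,\beta,\eta,W$ from Proposition \ref{propA}. By periodicity, $\inf_\tau\|W(\tau)\|_2>0$. If a divergence-free $\eta'\in C_c^\infty$ is close enough to $\eta$ in $L^2$, then $\langle\re(e^{i\beta\tau}\eta'),W(\tau)\rangle$ is bounded below by a positive constant. Let $U$ be a large multiple of $\re(e^{i\beta\tau}\eta')$, and let $q=(d+1)U-\ctr\sA$. Then for all $\tau$
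\begin{equation}\label{J}
J(\tau):=\int\tr\big(\sA W+(q\cdot W)I\big)\dd\xi=d(d+1)\langle U,W\rangle+O(1)\ge1,
\end{equation}
because the $O(1)$ term does not depend on $U$. Let $\bar u$ and $f_0$ be given by Proposition \ref{propB}, and extend $f_0$ by zero for $t>1$. This force depends only on $d,\alpha,\delta$. It belongs to $L^1(\R^+;L^2)$ because $\delta<\kappa$.

\subsection{The noise and the initial datum}

Let $\gamma,u_0,f_1$ be as in Theorem \ref{thm2}. The stopping time
\[
\rho_0:=\inf\big\{t>0:\ |e^{\gamma{\rm B}_t-\gamma^2t/2}-1|>t^{1/3}\big\}
\]
is almost surely positive, since Brownian paths are locally $\frac25$-H\"older. From now on $g$ denotes the process $e^{\gamma{\rm B}_t-\gamma^2t/2}$ stopped at $\rho_0$, and $T\le\frac18$. Then on every path
\[
|g(t)-1|\le t^{1/3}\le\tfrac12\qquad(0\le t\le T).
\]
The next lemma takes care of the datum and of the error in the force,
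\[
F:=g^{-1}\PP f-f_0=(g^{-1}-1)f_0+g^{-1}\PP f_1 .
\]
Its proof is Kato's iteration \cite{Kato84}.

\begin{lemma}\label{kato}
For all small deterministic $T$, the equation
\[
\mathring v(t)=e^{-tD}u_0+\int_0^te^{-(t-s)D}F(s)\dd s+\cG(g\,\mathring v\otimes\mathring v)(t)
\]
has a solution with $\|\mathring v(t)\|_2\lesssim1$, $\|\mathring v(t)\|_\infty\lesssim t^{\delta-\nu}$, and $\mathring v(t)\to u_0$ in $L^2$ as $t\to0$.
\end{lemma}

\begin{proof}
Use the norm $\|v\|_*:=\sup_{t\le T}(\|v\|_2+\|v\|_p+t^{\nu-\delta}\|v\|_\infty)$, and note that $p>2$. Since $\nu-\delta=\frac d{\alpha p}$, we have $\|e^{-tD}u_0\|_*\lesssim1$. Since $\delta<\frac16$, we have $\|F(t)\|_2\lesssim t^{\kappa-1+\delta}$. As $\alpha>\frac d2$, for $2\le l\le\infty$,
\begin{equation}\label{forceterm}
\int_0^t\|e^{-(t-s)D}F(s)\|_l\dd s\lesssim\int_0^t(t-s)^{-\frac d\alpha(\frac12-\frac1l)}s^{\kappa-1+\delta}\dd s\lesssim t^{\delta-\nu+\frac d{\alpha l}} .
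\end{equation}
So the second term is also bounded in $\|\cdot\|_*$. Finally, $\|K_t\|_1\lesssim t^{\nu-1}$ and $\|K_t\|_{p'}\lesssim t^{\delta-1}$, while $\|v\otimes v'\|_l\le t^{\delta-\nu}\|v\|_*\|v'\|_*$ for $l=2,p$. Hence $\|\cG(g\,v\otimes v')\|_*\lesssim T^\delta\|v\|_*\|v'\|_*$, and the contraction principle applies. The last two terms of the equation are $O(t^\delta)$ in $L^2$, which gives the initial value.
\end{proof}

\subsection{Two solutions of \eqref{RNS}}

We look for $v=\mathring v+\bar u+w$. Subtracting the equations for $\mathring v$ and $\bar u$, we see that $v$ solves \eqref{RNS} if
\begin{equation}\label{eqw}
w=\cG\big(\bar u\odot w+\cN(w)\big),\qquad\cN(w):=R_0+b_0\odot w+g\,w\otimes w,
\end{equation}
where
\[
R_0:=(g-1)\,\bar u\otimes\bar u+g\,\bar u\odot\mathring v,\qquad b_0:=(g-1)\bar u+g\mathring v .
\]
Since $|g-1|\le t^\delta$, $\bar u\in X^{-\nu-3\ep}$ and $\delta>8\ep$, Lemma \ref{kato} gives
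\begin{equation}\label{small}
\|R_0\|_{X^{2\ep-2\nu}}\lesssim1,\qquad\|b_0(t)\|_\infty\lesssim t^{\ep-\nu}.
\end{equation}

Fix $\theta\in\{0,1\}$ and $\mu:=\frac32\ep$. We take
\[
y=\theta y_*+z,\qquad w=y+\cG\cH y,\qquad\|z\|_{Y^{\mu-\nu}}\le1 .
\]
By \eqref{key}, equation \eqref{eqw} is equivalent to $y=\cG(\sA^\flat y+\cE y+\cN(w))$. By Proposition \ref{propA}, it is enough to solve
\begin{equation}\label{fix}
z=\cG_\sA\big(\cE y+\cN(w)\big).
\end{equation}
We have $\|y\|_{Y^{\ep-\nu}}+\|w\|_{X^{\ep-\nu}}\lesssim1$. So Proposition \ref{propB} and \eqref{small} give, for $z,z'$ in the unit ball,
\begin{align*}
\|\cE y+\cN(w)\|_{X^{2\ep-2\nu}}&\lesssim1,\\
\|\cE(y-y')+\cN(w)-\cN(w')\|_{X^{\mu+\ep-2\nu}}&\lesssim\|z-z'\|_{Y^{\mu-\nu}} .
\end{align*}
Thus in $Y^{\mu-\nu}$ the right side of \eqref{fix} has norm $O(T^{\ep/2})$ and Lipschitz constant $O(T^\ep)$. For a small deterministic $T$ it has a fixed point. Denote the resulting solution of \eqref{RNS} by $v_\theta$.

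The field $v_\theta$ is divergence-free and is bounded in $L^2\cap L^\infty$ on each interval $[s,T]$ with $s>0$. Moreover $\|\bar u+w\|_2\lesssim t^{\kappa-3\ep}$, so $v_\theta(t)\to u_0$ in $L^2$. By Lemma \ref{energy} in the Appendix, $v_\theta\in C([0,T];L^2)\cap L^2(0,T;H^{\alpha/2})$, and $v=v_\theta$ satisfies
\begin{equation}\label{en}
\|v(t)\|_2^2+2\int_0^t\|v\|_{\dot H^{\alpha/2}}^2\dd s=\|u_0\|_2^2+2\int_0^tg^{-1}\langle f,v\rangle\dd s .
\end{equation}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm2}]
We first compare the energies. Expanding the square and using \eqref{key},
\begin{align*}
\|v_\theta\|_2^2-\|\mathring v+\bar u\|_2^2&=\int\tr\big(\bar u\odot w+\mathring v\odot w+w\otimes w\big)\dd x\\
&=\int\tr\big(\sA^\flat y+(q^\flat\cdot y)I+\cE y+\mathring v\odot w+w\otimes w\big)\dd x .
\end{align*}
Insert $y=\theta y_*+z$ in the first two terms. Since $\frac d\alpha-2\nu=2\kappa$, the contribution of $\theta y_*$ is $\theta t^{2\kappa+\ep}J(\log t)$. Everything else is bounded in $X^{\mu-2\nu}$, so its integral is $O(t^{2\kappa+\mu})$. By \eqref{J}, for a small deterministic $T$,
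\begin{equation}\label{gap}
\|v_1(t)\|_2^2-\|v_0(t)\|_2^2\ge t^{2\kappa+\ep}\big(1-Ct^{\ep/2}\big)>0\qquad(0<t\le T).
\end{equation}

Both $\mathring v$ and $z$ are limits of Picard iterates started from $0$. The iterates are formed from the continuous adapted process $g$ by products and by deterministic causal integral operators; $\cG_\sA$ is a convergent series of such operators. Hence $v_0$ and $v_1$ are adapted.

Put $\rho:=\rho_0\wedge T$, $u_1(t):=(gv_0)(t\wedge\rho)$ and $u_2(t):=(gv_1)(t\wedge\rho)$. Up to time $\rho$ we have
\[
{\rm d}g=\gamma g\dd{\rm B}_t,\qquad{\rm d}(g^2)=\gamma^2g^2\dd t+2\gamma g^2\dd{\rm B}_t .
\]
By \eqref{RNS} and \eqref{en}, the processes $\langle v_\theta,\psi\rangle$ and $\|v_\theta\|_2^2$ are absolutely continuous. It\^o's product rule for $g\langle v_\theta,\psi\rangle$ gives Definition \ref{def}(2), and for $g^2\|v_\theta\|_2^2$ it gives Definition \ref{def}(3) with equality. Since $g>0$, \eqref{gap} shows that $\|u_1(t)\|_2<\|u_2(t)\|_2$ on $(0,\rho]$.
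\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $1+\frac d4>\frac d2$, so Theorem \ref{thm2} applies. As $\delta\downarrow0$, the exponent $p$ decreases to $\frac d{\alpha-1}>2$. Choose $\delta$ so small that $p\le p_0$. Then $L^2\cap L^{p_0}\subset L^p$, and we take $f_1=0$.
\end{proof}

\begin{remark}
The hypothesis $\alpha>\frac d2$ was used only in \eqref{forceterm}; elsewhere $\alpha>1$ suffices. For $d=3$ and $1<\alpha\le\frac32$, the operators $D$ and $\PP\dv$ map $C^2$ functions supported in a fixed ball into $L^\infty$. The count in Subsection \ref{ss-waves} then gives $\|f_0(t)\|_\infty\lesssim t^{-\nu-1-\delta}$. Using this bound for $s>t/2$ in \eqref{forceterm}, we obtain Theorem \ref{thm2} with $f_1=0$ in that range too.
\end{remark}

\section{Appendix}

We include the standard argument for the energy equality.

\begin{lemma}\label{energy}
Let $v$ be divergence-free. Suppose that on each $[s,T]$, $s>0$, it is bounded in $L^2\cap L^\infty$ and solves \eqref{RNS} in Duhamel form, and that $v(t)\to u_0$ in $L^2$ as $t\to0$. Then $v\in C([0,T];L^2)\cap L^2(0,T;H^{\alpha/2})$, and \eqref{en} holds.
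\end{lemma}

\begin{proof}
Work on $[s,T]$. By Plancherel's theorem, a solution of $\partial_tv+Dv=F_1+F_2$ with $v(s)\in L^2$, $F_1\in L^1_tL^2_x$ and $F_2\in L^2_tH^{l-1}_x$ belongs to $L^2_tH_x^{\min\{l+\alpha-1,\,\alpha/2\}}$. If $F_2\in L^2_tH^{-\alpha/2}_x$, it is also continuous in $L^2$ and satisfies the linear energy identity. We combine this with the product estimate $\|v\otimes v\|_{H^l}\lesssim\|v\|_\infty\|v\|_{H^l}$, valid for $l\ge0$ \cite[Chapter 2]{BCD}.

Starting from $l=0$ and gaining $\alpha-1$ derivatives at each step, we reach $v\in L^2_tH^{\alpha/2}_x$. Then $\dv(v\otimes v)\in L^2_tH_x^{\alpha/2-1}\subset L^2_tH_x^{-\alpha/2}$, so the linear energy identity applies.

The nonlinear term contributes nothing to it. Indeed, the mollifications $v_j$ of $v(t)\in H^{\alpha/2}\cap L^\infty$ satisfy $\langle v_j\otimes v_j,\nabla v_j\rangle=0$. Moreover $v_j\otimes v_j\rightharpoonup v\otimes v$ in $H^{\alpha/2}$, and $\nabla v_j\to\nabla v$ in $H^{-\alpha/2}$. This proves the energy equality on $[s,t]$. Let $s\to0$.
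\end{proof}

\end{document}
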